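\documentclass[a4paper,11pt]{scrartcl}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Lower bounds for the maximal number of nodal ovals of spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct spherical harmonics of degree $n$ on the two-sphere whose nodal sets consist of at least $(\frac{\sqrt3}{2\pi}-o(1))n^2$ disjoint ovals. Hence the examples of Leydold and of Eremenko, Jakobson and Nadirashvili, which have $(\frac14+o(1))n^2$ ovals, are not asymptotically extremal. The construction rests on a Lusin-type theorem: outside a set of small area, a spherical harmonic can look like a single wave whose amplitude and direction are prescribed arbitrarily on a hemisphere.

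We also show that, in each degree, parity is the only restriction on the number of ovals below the maximum.
\end{abstract}

\section{Introduction and main results}

Let $\cH_n$, $n\ge1$, be the space of real spherical harmonics of degree $n$ on the unit sphere $\Sph^2\subset\R^3$, that is, of solutions of
\[
  -\Delta f=n(n+1)f .
\]
We call $f\in\cH_n$ \emph{regular} if $0$ is a regular value of $f$. By Sard's theorem, almost every $f$ is regular. The nodal set $f^{-1}(0)$ is then a disjoint union of simple closed curves, which we call \emph{ovals}. Their number $N(f)$ is one less than the number of nodal domains, and antipodal symmetry forces $N(f)\equiv n \pmod 2$; see \cite{EJN07}.

A classical problem is to find which values $N(f)$ can take. The smallest one is known: by the work of Stern and Lewy \cite{Lew77}, revisited by B\'erard--Helffer \cite{BH16}, there are regular harmonics with one oval in every odd degree and with two ovals in every even degree. Nazarov--Sodin \cite{NS09} proved that a random harmonic typically has $(c+o(1))n^2$ ovals for a constant $c>0$. Much less is known about
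\[
  M_n:=\max\{N(f) : f\in\cH_n\text{ is regular}\}.
\]
Courant's theorem gives $M_n\le n^2$, which Karpushkin \cite{Kar02} improved by a term linear in $n$. Pleijel's argument \cite{Ple56} gives $M_n\le(4j_{0,1}^{-2}+o(1))n^2$, where $j_{0,1}$ is the first zero of the Bessel function $J_0$ and $4j_{0,1}^{-2}\approx0.69$. Leydold \cite{Ley96} conjectured, and proved for $n\le6$, that the number of nodal domains is largest for a harmonic with separated variables. The best of these have about $n^2/2$ nodal domains, arranged as a checkerboard, but they are not regular.

By resolving the crossings of such a checkerboard, Leydold (see \cite[Section~5]{BH16}) and Eremenko--Jakobson--Nadirashvili \cite[Theorem~2.1]{EJN07} turned half of its cells into ovals and obtained
\begin{equation}\label{eq:old}
  M_n\ge\big(\tfrac14-o(1)\big)n^2 .
\end{equation}
The problem of determining $M_n$ is raised in \cite[Section~1]{EJN07}. To our knowledge, \eqref{eq:old} has not been improved since, and it was not known whether the constant $\frac14$ is optimal. Our main result shows that it is not.

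\begin{theorem}\label{thm:main}
One has
\[
  \liminf_{n\to\infty}\frac{M_n}{n^2}\ge\frac{\sqrt3}{2\pi}=0.2756\ldots
\]
\end{theorem}

We do not prove a matching upper bound, so the exact asymptotics of $M_n$ remains open.

In \cite[Section~2]{EJN07}, the authors also ask for explicit harmonics with a prescribed number of ovals between the minimum and $n^2/4$. A deformation argument, which is not explicit, settles the existence part of this question.

\begin{theorem}\label{thm:all}
Let $n\ge1$. An integer $m$ equals $N(f)$ for some regular $f\in\cH_n$ if and only if $1\le m\le M_n$ and $m\equiv n\pmod 2$. In particular, for large $n$, every positive integer $m\le0.275\,n^2$ of the same parity as $n$ occurs.
\end{theorem}

Theorem~\ref{thm:main} is deduced from a general flexibility property of spherical harmonics. Let $d$ denote the spherical distance and $|\cdot|$ the area. We say that a function $S$ on an open set $U\subset\Sph^2$ is a \emph{local distance function} if near each $x\in U$ it coincides with $d(\cdot,a)$ for some $a\ne\pm x$.

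\begin{theorem}\label{thm:lusin}
Let $\Omega$ be an open subset of the hemisphere $\{x_3>0\}$, let $A\colon\Omega\to\R$ be continuous, and let $\xi$ be a continuous unit tangent vector field on $\Omega$. For every $\varepsilon>0$, there exist an open set $U\subset\Omega$ with $|\Omega\setminus U|<\varepsilon$, a local distance function $S$ on $U$, and harmonics $f_n\in\cH_n$ such that
\[
  |\nabla S-\xi|<\varepsilon
  \quad\text{and}\quad
  \Big|f_n-A\cos\big((n+\tfrac12)S-\tfrac\pi4\big)\Big|<\varepsilon
  \quad\text{on } U
\]
for all sufficiently large $n$.
\end{theorem}

\begin{remark}
The integral curves of $\xi$ need not be geodesics, and $A$ need not satisfy a transport equation. This is compatible with the propagation of $L^2$ mass along great circles, because $f_n$ may be large on $\Omega\setminus U$. The restriction to a hemisphere reflects the identity $f_n(-x)=(-1)^nf_n(x)$.
\end{remark}

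\subsection{Strategy of the proof}

Let $\xi_1,\xi_2,\xi_3\in\R^2$ be unit vectors with sum zero. For almost all phases $\beta_j$, the function $\sum_j\cos(n\langle\xi_j,y\rangle+\beta_j)$ has a nodal oval in each cell of a hexagonal lattice. A cell has area $8\pi^2/(\sqrt3\,n^2)$, so a region of area $4\pi$ has room for $\frac{\sqrt3}{2\pi}n^2$ of them. These ovals survive perturbations of fixed size. Stable nodal domains of finite sums of plane waves were used to bound nodal counts from below by Ingremeau \cite{Ing16}.

Three zonal harmonics reproduce this pattern near one point of the sphere, but elsewhere their directions and amplitudes no longer match. Theorem~\ref{thm:lusin} supplies three waves that match on all of the sphere except for a set of small area.

To prove Theorem~\ref{thm:lusin}, we write a zonal harmonic as an integral of Gaussian beams and keep only the beams in a lune. The resulting wave fills the whole lune, and it has to be localized further. We replace the lune by many thin ones that cover it exactly once outside a small exceptional set, and each of which lies in this exceptional set except near one antipodal pair of points (Proposition~\ref{prop:zigzag}). The corresponding waves can then be weighted independently.

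Hiding most of each line of a large family in a small set is the idea behind the sets of Besicovitch and Nikodym and the constructions of Davies \cite{Dav52} and Falconer \cite{Fal86}; see also Mattila's example \cite{Mat86}. Its application to waves goes back to Fefferman \cite{Fef71}. We need in addition that the multiplicity be exactly one, since overlapping waves would spoil the amplitude. We achieve this with an iterated zigzag whose directions follow a random walk.

Our construction gives no information about patterns that might be denser than the hexagonal one.

\begin{question}
Is it true that $M_n/n^2\to\frac{\sqrt3}{2\pi}$ as $n\to\infty$?
\end{question}

Section~\ref{sec:prelim} collects three elementary lemmas. Theorems~\ref{thm:lusin}, \ref{thm:main} and~\ref{thm:all} are proved, in this order, in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The great circles that avoid the poles $(0,0,\pm1)$ are
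\[
  C_z:=\{x\in\Sph^2:\langle x,(z,1)\rangle=0\},\qquad z\in\R^2 .
\]
Put $e(\varphi)=(\cos\varphi,\sin\varphi)$ and $p_\varphi(z)=\langle z,e(\varphi)\rangle$, and parametrize the complement of the poles by
\[
  x(\varphi,s)=\frac{(e(\varphi),-s)}{\sqrt{1+s^2}} .
\]
In these coordinates the round metric is $(1+s^2)^{-1}\mathrm d\varphi^2+(1+s^2)^{-2}\mathrm ds^2$, so the parametrization increases neither distances nor areas. Moreover, $\pm x(\varphi,s)\in C_z$ if and only if $p_\varphi(z)=s$.

To a nondegenerate closed segment $\sigma\subset\R^2$ we associate the (double) \emph{lune}
\[
  T(\sigma):=\bigcup_{z\in\sigma}C_z=\{\pm x(\varphi,s): s\in p_\varphi(\sigma)\}.
\]
Its \emph{sides} are the two circles given by the endpoints of $\sigma$. The lune is closed, and removing its sides leaves an open set. All circles $C_z$, $z\in\sigma$, pass through the same two points $\pm a$, the \emph{vertices} of the lune.

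Suppose that $\sigma\subset\{|z|\le R\}$ has direction $e(\theta)$. Then $\pm a=\pm x(\theta+\frac\pi2,s_0)$ with $|s_0|\le R$. For $x=\pm x(\varphi,s)\in T(\sigma)$, the third component of $x\times a$ gives
\begin{equation}\label{eq:vertex}
  \sin d(x,a)=|x\times a|\ge\frac{|\cos(\theta-\varphi)|}{1+R^2}.
\end{equation}

\begin{lemma}\label{lem:fan}
Let $a$ be a vertex of $T(\sigma)$. There exist $Z_n\in\cH_n$ such that
\[
  Z_n(x)=\one_{T(\sigma)}(x)\,
  \frac{\cos\big((n+\frac12)d(x,a)-\frac\pi4\big)}{\sqrt{\sin d(x,a)}}+O(n^{-1}),
\]
uniformly on each compact set disjoint from the sides of $T(\sigma)$.
\end{lemma}

\begin{proof}
Let $v(t)$ run with unit speed along the great circle orthogonal to $a$, and let $C(t)$ be the great circle through $a$ and $v(t)$. The vector $a+iv(t)$ is isotropic, so
\[
  b_t(x):=\operatorname{Re}\big(\langle a,x\rangle+i\langle v(t),x\rangle\big)^n
\]
belongs to $\cH_n$. It satisfies $b_{t+\pi}=b_t$ and $|b_t(x)|\le\cos^n d(x,C(t))$. Write $r=d(x,a)$. Laplace's integral and asymptotic formulas for the Legendre polynomial \cite[Section~4.8 and Theorem~8.21.2]{Sze75} state that
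\[
  \frac1\pi\int_0^\pi b_t(x)\,\mathrm dt=P_n(\cos r)
  =\sqrt{\frac{2}{\pi n\sin r}}\,\cos\big((n+\tfrac12)r-\tfrac\pi4\big)+O(n^{-3/2}),
\]
uniformly for $r$ in compact subsets of $(0,\pi)$.

The circles $C_z$, $z\in\sigma$, are the circles $C(t)$ with $t$ in a closed arc $J\subset\R/\pi\mathbb Z$. Set
\[
  Z_n:=\sqrt{\frac{\pi n}2}\cdot\frac1\pi\int_Jb_t\,\mathrm dt .
\]
A compact set disjoint from $T(\sigma)$ is at a positive distance from the union of the circles $C(t)$, $t\in J$, so $Z_n$ is exponentially small on it. A compact subset of $T(\sigma)$ that avoids the sides is at a positive distance from the union of the circles $C(t)$, $t\notin J$, and in particular from $\pm a$. On such a set, replacing $J$ by $\R/\pi\mathbb Z$ causes an exponentially small error.
\end{proof}

Next, let $W$ be a standard real Brownian motion with $W_0=0$. The sine expansion of the Dirichlet heat kernel yields an absolute constant $C_0$ such that, for every interval $I$ of length $l$ and every $\tau>0$,
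\begin{equation}\label{eq:exit}
  \mathbb P\big(W_t\in I\text{ for all }t\le\tau\big)\le C_0\,e^{-\pi^2\tau/(2l^2)} .
\end{equation}

\begin{lemma}\label{lem:bm}
Let $|\varphi|<\frac\pi2$, $\tau>0$ and $\eta_0,\kappa\in(0,1)$. Let $\mathcal G$ be the event
\[
  \max_{[0,\tau]}|W-\varphi|<\frac\pi2,\qquad
  \max_{[0,\tau]}W-\min_{[0,\tau]}W>\pi-\kappa,\qquad
  \cos(W_\tau-\varphi)>\eta_0 .
\]
Then, with a constant $c>0$ that depends only on $\kappa$,
\[
  e^{\tau/2}\,\mathbb E\big[\cos(W_\tau-\varphi)\one_{\mathcal G}\big]
  \ge\cos\varphi-C_0\big(\eta_0+2e^{-c\tau}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the event defined by the first condition alone. Stopping the martingale $e^{t/2}\cos(W_t-\varphi)$ at its first zero, we get
\[
  e^{\tau/2}\,\mathbb E\big[\cos(W_\tau-\varphi)\one_{\mathcal S}\big]=\cos\varphi .
\]
By \eqref{eq:exit} with $l=\pi$, the paths in $\mathcal S$ that violate the third condition contribute at most $C_0\eta_0$ to the left-hand side. A path in $\mathcal S$ that violates the second condition stays in one of two fixed intervals of length $\pi-\kappa/2$. These paths contribute at most $2C_0e^{-c\tau}$, where $2c=\pi^2(\pi-\kappa/2)^{-2}-1$.
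\end{proof}

The last lemma locates the ovals of the hexagonal pattern.

\begin{lemma}\label{lem:cos}
Let $F=\cos u_1+\cos u_2+\cos u_3$ and $\Theta=u_1+u_2+u_3$. With congruences taken modulo $2\pi$,
\begin{itemize}
  \item $F=-\cos\Theta$ if $u_1+u_2\equiv\pi$ or $u_1+u_3\equiv\pi$;
  \item $F=3\cos\Theta$ if $u_1+u_2\equiv u_1+u_3\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first case two of the cosines cancel, and the remaining one is $\cos(\Theta-\pi)$. In the second case $u_2\equiv u_3\equiv-u_1\equiv\Theta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Waves with prescribed amplitude and direction}

\begin{proposition}\label{prop:zigzag}
Let $\sigma\subset\R^2$ be a segment and $\varepsilon>0$. There exists $\eta>0$ with the following property. For every $\delta\in(0,1)$, one can find segments $\sigma_1,\dots,\sigma_L$ in the $\delta$-neighborhood of $\sigma$ and a Borel set $B\subset\Sph^2$ with $|B|<\varepsilon$ such that
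\begin{enumerate}
  \item[(i)] $\sum_i\one_{T(\sigma_i)}=\one_{T(\sigma)}$ on $\Sph^2\setminus B$;
  \item[(ii)] if $x\in T(\sigma_i)\setminus B$ and $a$ is a vertex of $T(\sigma_i)$, then $\sin d(x,a)\ge\eta$;
  \item[(iii)] if $x,y\in T(\sigma_i)\setminus B$, then $d(x,y)\le\delta$ or $d(x,-y)\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a rotation about the vertical axis, $\sigma$ has direction $e(0)$, and we orient it accordingly. Let $\ell$ be its length and $R=1+\max_{z\in\sigma}|z|$. Choose $\eta_0\in(0,1)$ with $2\pi C_0\ell\eta_0<\varepsilon/4$, and set $\eta=\eta_0/(1+R^2)$.

Given $\delta$, put $\kappa=\delta/(R+2)$. Fix $\tau$ so large that $2e^{-c\tau}\le\eta_0$ in Lemma~\ref{lem:bm}, and fix $0<\rho<\min\{\kappa,\varepsilon/(8\pi)\}$. Finally, let $K$ be a large integer, to be chosen in Step~2, and let $\alpha=\sqrt{\tau/K}$.

\medskip\noindent\emph{Step 1: the zigzag.}
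We define oriented polygonal paths $\Gamma_0=\sigma,\Gamma_1,\dots,\Gamma_K$ with common endpoints. They may intersect themselves. Each edge carries a real number $\theta$ such that its direction is $e(\theta)$, starting with $\theta=0$ on $\Gamma_0$.

Suppose that $\Gamma_j$ has $m_j$ edges. Divide each of them into equal parts. If the edge carries the number $\theta$, replace each part by the two legs of an isosceles triangle based on it, carrying the numbers $\theta+\alpha$ and $\theta-\alpha$. This is possible because
\begin{equation}\label{eq:split}
  e(\theta)=\frac{e(\theta+\alpha)+e(\theta-\alpha)}{2\cos\alpha}.
\end{equation}
We take the parts so short that the edges of the resulting path $\Gamma_{j+1}$ have length at most $\rho/(K^2m_j)$. Each new edge has an endpoint on its parent, and $m_j$ increases with $j$. Therefore,
\begin{equation}\label{eq:close}
  \text{all descendants of an edge of $\Gamma_j$ lie within distance $\frac{\rho}{Km_j}$ of it.}
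\end{equation}
Let $\sigma_1,\dots,\sigma_L$ be the edges of $\Gamma_K$. They have length at most $\rho$ and lie within distance $\rho$ of $\sigma$, hence in $\{|z|\le R\}$.

An edge of $\Gamma_j$ has a \emph{history} $(\theta_0,\dots,\theta_j)$, formed by the numbers carried by its ancestors and by itself. Here $\theta_0=0$ and $\theta_{i+1}-\theta_i=\pm\alpha$. By \eqref{eq:split}, the edges with any given history have total length $\ell(2\cos\alpha)^{-j}$.

\medskip\noindent\emph{Step 2: good edges.}
Let $|\varphi|<\frac\pi2$. We call an edge of $\Gamma_K$ \emph{free} for $\varphi$ if its history satisfies
\begin{equation}\label{eq:free}
  |\theta_i-\varphi|<\frac\pi2-\alpha
\end{equation}
for all $i\le K$. A free edge is \emph{good} if, in addition,
\begin{equation}\label{eq:good}
  \max_i\theta_i-\min_i\theta_i>\pi-\kappa
  \quad\text{and}\quad
  \cos(\theta_K-\varphi)>\eta_0 .
\end{equation}
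An edge of $\Gamma_j$, $0\le j\le K$, is \emph{stopped} if \eqref{eq:free} holds for all $i<j$ and fails for $i=j$.

Every edge of $\Gamma_K$ that is not free equals, or descends from, exactly one stopped edge. Thus the free and the stopped edges, taken in order, form a path joining the endpoints of $\sigma$. Each of them carries a number $\theta$ with $|\theta-\varphi|<\frac\pi2$, so $p_\varphi$ is strictly increasing along it. Consequently,
\begin{equation}\label{eq:balance}
  \sum_{\gamma\text{ free}}\operatorname{length}p_\varphi(\gamma)
  +\sum_{\gamma\text{ stopped}}\operatorname{length}p_\varphi(\gamma)=\ell\cos\varphi .
\end{equation}
Let $G(\varphi)$ be the contribution of the good edges to \eqref{eq:balance}, and let $D(\varphi)=\ell\cos\varphi-G(\varphi)\in[0,\ell]$ be the rest. If $(\theta_i)$ is viewed as a simple random walk with steps $\pm\alpha$, then Step~1 gives
\[
  G(\varphi)=\ell(\cos\alpha)^{-K}\,\mathbb E\big[\cos(\theta_K-\varphi)\one_{\mathrm{good}}\big].
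\]

Let $K\to\infty$. Then $(\cos\alpha)^{-K}\to e^{\tau/2}$. By Donsker's theorem \cite[Section~5.3]{MP10}, the walk, interpolated linearly with time step $\tau/K$, converges in law to $W$ in $C([0,\tau])$. For $\alpha_0>0$, let $\mathcal G_{\alpha_0}$ be the set of paths defined as $\mathcal G$ in Lemma~\ref{lem:bm}, but with $\frac\pi2-\alpha_0$ in the first condition. This set is open, so the functional $w\mapsto\cos(w(\tau)-\varphi)\one_{\mathcal G_{\alpha_0}}(w)$ is nonnegative and lower semicontinuous. Once $\alpha<\alpha_0$, every history in $\mathcal G_{\alpha_0}$ is good. Applying the portmanteau theorem and then letting $\alpha_0\to0$, we obtain
\[
  \liminf_{K\to\infty}G(\varphi)\ge\ell e^{\tau/2}\,\mathbb E\big[\cos(W_\tau-\varphi)\one_{\mathcal G}\big]
  \ge\ell\cos\varphi-2C_0\ell\eta_0 .
\]
By Fatou's lemma and the choice of $\eta_0$, we can now fix $K$ so that
\begin{equation}\label{eq:deficit}
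  \int_{-\pi/2}^{\pi/2}D(\varphi)\,\mathrm d\varphi<\frac\varepsilon4 .
\end{equation}

\medskip\noindent\emph{Step 3: the exceptional set.}
Let $B_\varphi\subset\R$ be the image under $p_\varphi$ of all vertices of $\Gamma_K$ and of all edges of $\Gamma_K$ that are not good for $\varphi$. By \eqref{eq:close}, the descendants of a stopped edge $\gamma$ of $\Gamma_j$, $j<K$, project into an interval that is longer than $p_\varphi(\gamma)$ by at most $2\rho/(Km_j)$. There are at most $m_j$ such edges for each $j$. Hence $B_\varphi$ has measure at most $D(\varphi)+2\rho$.

Let $B$ be the union of the great circle $\{x_1=0\}$ and the set
\[
  \big\{\pm x(\varphi,s): |\varphi|<\tfrac\pi2,\ s\in B_\varphi\big\}.
\]
Each edge is good for an open set of angles $\varphi$, so $B$ is Borel. By \eqref{eq:deficit},
\[
  |B|\le2\Big(\frac\varepsilon4+2\pi\rho\Big)<\varepsilon .
\]

Every $x\notin B$ has the form $\pm x(\varphi,s)$ with $|\varphi|<\frac\pi2$ and $s\notin B_\varphi$. Along $\Gamma_K$, the function $p_\varphi$ can take the value $s$ only at interior points of good edges, where it is strictly increasing. It therefore takes this value at most once, and does so precisely when $s\in p_\varphi(\sigma)$. This proves~(i).

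If $x\in T(\sigma_i)$, then $\sigma_i$ is good for $\varphi$, so (ii) follows from \eqref{eq:vertex} and \eqref{eq:good}. Suppose that $y=\pm x(\varphi',s')$, $|\varphi'|<\frac\pi2$, also belongs to $T(\sigma_i)\setminus B$. By \eqref{eq:free}, both $\varphi$ and $\varphi'$ lie in the interval
\[
  \Big(\max_j\theta_j-\frac\pi2,\ \min_j\theta_j+\frac\pi2\Big)
\]
determined by the history of $\sigma_i$. By \eqref{eq:good}, its length is less than $\kappa$. It follows that $|s-s'|\le\rho+R\kappa$, and so $d(x(\varphi,s),x(\varphi',s'))\le(R+2)\kappa=\delta$. This proves~(iii).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lusin}}

We first choose lunes with the right directions. Let $y\in\Omega$ be different from the pole. All great circles through $y$ but one are of the form $C_z$, so one of them has a unit tangent at $y$ within $\varepsilon/4$ of $\xi(y)$. By continuity, there are open neighborhoods $V$ of the corresponding $z$ and $O\subset\Omega$ of $y$ such that
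\begin{equation}\label{eq:direction}
  w\in V,\ x\in O\cap C_w
  \quad\Longrightarrow\quad
  C_w\text{ has a unit tangent at $x$ within $\varepsilon/2$ of }\xi(x).
\end{equation}
Take a segment $\sigma\subset V$ centered at $z$ and transverse to the line $\{w:y\in C_w\}$. Then $y$ is an interior point of $T(\sigma)$, and we shrink $O$ so that $O\subset T(\sigma)$.

By inner regularity of the area, there are finitely many such triples $(V_k,O_k,\sigma^k)$, $k=1,\dots,m$, and disjoint compact sets $Q_k\subset O_k$ whose union $Q$ satisfies $|\Omega\setminus Q|<\varepsilon/2$. Since $\Omega$ lies in an open hemisphere, the $2m$ sets $\pm Q_k$ are disjoint.

Apply Proposition~\ref{prop:zigzag} to each $\sigma^k$ with $\varepsilon/(4m)$ in place of $\varepsilon$, and let $\eta$ be the least of the resulting constants. We choose $\delta$ so small that:
\begin{itemize}
  \item the closed $\delta$-neighborhood of each $\sigma^k$ lies in $V_k$;
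  \item the mutual distances between the sets $\pm Q_k$ exceed $\delta$;
  \item if $x,y\in Q$ and $a\in\Sph^2$ satisfy $d(x,y)\le\delta$, $\sin d(x,a)\ge\eta$ and $\sin d(y,a)\ge\eta$, then the values of $\nabla d(\cdot,a)-\xi$ at $x$ and $y$ differ by less than $\varepsilon/2$ in $\R^3$, and
  \[
    \bigg|A(y)\sqrt{\frac{\sin d(y,a)}{\sin d(x,a)}}-A(x)\bigg|<\frac\varepsilon2 .
  \]
\end{itemize}
The last condition can be met by uniform continuity, because $\eta$ does not depend on $\delta$. We obtain $m$ families of segments. Let $B$ be the union of their exceptional sets, so that $|B|<\varepsilon/4$.

From the $k$th family, keep only those segments $\gamma$ for which $T(\gamma)\setminus B$ meets $Q_k$. Denote all the segments kept by $\gamma_1,\dots,\gamma_q$. If $\gamma_i$ comes from the $k$th family, pick $y_i\in Q_k\cap T(\gamma_i)\setminus B$. The gradients at $y_i$ of the distances to the two vertices of $T(\gamma_i)$ are the two unit tangents of a circle $C_w$ with $w\in\gamma_i\subset V_k$. By \eqref{eq:direction}, one vertex $a_i$ satisfies
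\[
  |\nabla d(\cdot,a_i)(y_i)-\xi(y_i)|\le\varepsilon/2 .
\]
Let $Z_{n,i}$ be given by Lemma~\ref{lem:fan} for $\gamma_i$ and $a_i$, and define
\[
  f_n:=\sum_{i=1}^qc_iZ_{n,i},\qquad c_i:=A(y_i)\sqrt{\sin d(y_i,a_i)} .
\]
Neither the lunes nor the coefficients depend on $n$.

Let $x\in Q_k\setminus B$. Since $Q_k\subset T(\sigma^k)$, property~(i) shows that exactly one lune of the $k$th family contains $x$, and this lune has been kept. If $x\in T(\gamma_i)$ for any $i$, then $x$ is within $\delta$ of $y_i$ or $-y_i$ by~(iii). The separation of the sets $\pm Q_l$ forces $y_i\in Q_k$ and $d(x,y_i)\le\delta$. Thus $x$ lies in $T(\gamma_i)$ for exactly one $i$. For this index, property~(ii) and the choice of $\delta$ give
\begin{equation}\label{eq:approx}
  |\nabla d(\cdot,a_i)(x)-\xi(x)|<\varepsilon,
  \qquad
  \bigg|\frac{c_i}{\sqrt{\sin d(x,a_i)}}-A(x)\bigg|<\frac\varepsilon2 .
\end{equation}

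Choose a compact set $E\subset Q\setminus B$ that avoids the sides of all the lunes $T(\gamma_i)$ and satisfies $|\Omega\setminus E|<\varepsilon$. Each compact set $E\cap T(\gamma_i)$ has an open neighborhood $U_i$ whose closure lies in $\Omega\cap T(\gamma_i)$, avoids all the sides and all the other lunes, and consists of points satisfying \eqref{eq:approx}. The sets $U_i$ are disjoint. Put $U=\bigcup_iU_i$ and $S=d(\cdot,a_i)$ on $U_i$. By Lemma~\ref{lem:fan},
\[
  f_n=\frac{c_i}{\sqrt{\sin S}}\cos\big((n+\tfrac12)S-\tfrac\pi4\big)+O(n^{-1})
\]
uniformly on $U_i$. Together with \eqref{eq:approx}, this proves the theorem. \qed

\subsection{Three waves produce a hexagonal array of ovals}

Lemma~\ref{lem:cos} detects an oval only where $\cos\Theta$ is not small. The next lemma shows that this is the case on most of the sphere.

\begin{lemma}\label{lem:equi}
Let $a_1,a_2,a_3\in\Sph^2$ satisfy $a_i\ne\pm a_j$ for $i\ne j$, and put
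\[
  \Theta_n=(n+\tfrac12)\sum_{j=1}^3d(\cdot,a_j)-\tfrac{3\pi}4 .
\]
Then for every disk $D\subset\Sph^2$ and every $t\in(0,1)$,
\[
  \lim_{n\to\infty}\big|\{x\in D:|\cos\Theta_n(x)|<t\}\big|=\frac2\pi|D|\arcsin t .
\]
\end{lemma}

\begin{proof}
The function $h=\sum_jd(\cdot,a_j)$ is real analytic on the connected set $\Sph^2\setminus\{\pm a_1,\pm a_2,\pm a_3\}$. It is not constant, since it is continuous but not differentiable at $a_1$. Hence $\nabla h\ne0$ almost everywhere, and $h$ pushes the area measure of $D$ forward to an absolutely continuous measure on $\R$. By the Riemann--Lebesgue lemma, $\int_De^{ik\Theta_n}\to0$ for every integer $k\ne0$. Therefore $\Theta_n$ becomes equidistributed modulo $2\pi$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Fix a small $\varepsilon>0$. Below, $C$ denotes absolute constants, and $o(1)$ refers to $n\to\infty$ with $\varepsilon$ fixed. Write $\nu=n+\frac12$.

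On $\Omega=\{0<x_3<1\}$, let $\xi_1$ be the unit vector field pointing east, and let $\xi_2,\xi_3$ be its rotations by $\pm2\pi/3$. Then $\xi_1+\xi_2+\xi_3=0$. Apply Theorem~\ref{thm:lusin} to each $\xi_j$ with $A=1$, add the three harmonics, and perturb the sum slightly to make it regular. We obtain an open set $U\subset\Omega$ with $|U|>2\pi-3\varepsilon$, local distance functions $S_j$ on $U$ with $|\nabla S_j-\xi_j|<\varepsilon$, and, for all large $n$, a regular $f\in\cH_n$ such that
\begin{equation}\label{eq:three}
  |f-(\cos u_1+\cos u_2+\cos u_3)|<4\varepsilon\quad\text{on }U,
  \qquad u_j:=\nu S_j-\tfrac\pi4 .
\end{equation}
The total phase $\Theta=u_1+u_2+u_3$ satisfies $|\nabla\Theta|\le3\varepsilon\nu$.

Consider the map $\Phi=(S_1+S_2,\,S_1+S_3)\colon U\to\R^2$. The gradients of its components are within $2\varepsilon$ of $-\xi_3$ and $-\xi_2$. The matrix with these two rows has singular values $\sqrt{1/2}$ and $\sqrt{3/2}$. For small $\varepsilon$, therefore,
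\begin{equation}\label{eq:jac}
  |\det\mathrm d\Phi|\ge\frac{\sqrt3}2(1-C\varepsilon),\qquad\|(\mathrm d\Phi)^{-1}\|\le2 .
\end{equation}
By Vitali's covering theorem, $U$ contains finitely many disjoint closed disks of total area at least $2\pi-4\varepsilon$, near each of which $\Phi$ is a diffeomorphism onto its image and $S_j=d(\cdot,a_j)$ for fixed points $a_j$. These disks do not depend on $n$. Let $D$ be one of them. No two of the gradients $\nabla S_j$ are parallel, so $a_i\ne\pm a_j$ for $i\ne j$.

The map $\Psi=(u_1+u_2,\,u_1+u_3)$ on $D$ differs from $\nu\Phi$ by a constant. Tile $\R^2$ by the squares $2\pi k+[-\pi,\pi]^2$, $k\in\mathbb Z^2$. By a \emph{cell} we mean the preimage under $\Psi$ of a square contained in $\Psi(D)$. By \eqref{eq:jac}, each cell has area at most
\begin{equation}\label{eq:area}
  \frac{8\pi^2}{\sqrt3\,\nu^2(1-C\varepsilon)},
\end{equation}
and any two of its points are joined inside it by a path of length at most $4\sqrt2\pi/\nu<18/\nu$. Hence $\Theta$ varies by at most $54\varepsilon$ on a cell. The same length estimate shows that the cells cover all points of $D$ at distance more than $18/\nu$ from $\partial D$.

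Suppose that a cell contains a point where $|\cos\Theta|\ge60\varepsilon$. Then $\iota\cos\Theta\ge6\varepsilon$ on the whole cell for some sign $\iota$. By Lemma~\ref{lem:cos} and \eqref{eq:three}, we have $\iota f<-2\varepsilon$ on the boundary of the cell, whereas $\iota f>14\varepsilon$ at the preimage of the center of the square. So the interior of the cell contains an oval of $f$.

By Lemma~\ref{lem:equi}, the cells of this kind cover an area of at least $(1-C\varepsilon-o(1))|D|$. Their interiors are disjoint, so \eqref{eq:area} shows that $D$ contains at least
\[
  (1-C\varepsilon-o(1))\,\frac{\sqrt3\,\nu^2}{8\pi^2}\,|D|
\]
ovals. All of them lie in the open upper hemisphere, and their antipodal images are further ovals of $f$. Summing over the disks, we conclude that
\[
  M_n\ge N(f)\ge2(2\pi-4\varepsilon)(1-C\varepsilon-o(1))\,\frac{\sqrt3\,n^2}{8\pi^2}.
\]
It remains to let $n\to\infty$ and then $\varepsilon\to0$. \qed

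\subsection{Intermediate numbers of ovals}

By a \emph{singular zero} of $f$ we mean a point where both $f$ and $\mathrm df$ vanish.

\begin{lemma}\label{lem:generic}
Let $n\ge2$. The nonregular elements of $\cH_n$ form a closed set $X\cup Y$, where $X$ is covered by countably many smooth images of manifolds of dimension at most $\dim\cH_n-2$, and $Y$ is a smooth hypersurface. Each $f\in Y$ has exactly two singular zeros $\pm x$. They are nondegenerate saddles, and $T_fY=\{g:g(x)=0\}$.
\end{lemma}

\begin{proof}
Closedness follows from the compactness of $\Sph^2$. At a singular zero the Hessian is trace-free, so it either vanishes or is nondegenerate and indefinite. For fixed $x$, the conditions $f(x)=0$, $\mathrm df(x)=0$, $\nabla^2f(x)=0$ define a subspace of codimension $5$, as one sees from the harmonics of orders $0$, $1$ and $2$ about the axis through $x$. Hence the set $X_0$ of harmonics with a degenerate singular zero is the image of a vector bundle over $\Sph^2$ of total dimension $\dim\cH_n-3$.

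A nonregular $f\notin X_0$ has finitely many singular zeros $\pm x_1,\dots,\pm x_r$. For $g$ near $f$, the point $x_i$ continues to a nondegenerate critical point of $g$, with critical value $v_i(g)$. The harmonic $g$ is nonregular precisely when some $v_i(g)$ vanishes. The differential of $v_i$ at $f$ is evaluation at $x_i$. These evaluations are nonzero and pairwise linearly independent, because $|P_n(\langle x_i,x_j\rangle)|<1=P_n(1)$ for $i\ne j$. So the harmonics with $r=1$ form a hypersurface $Y$ as claimed, and those with $r\ge2$ lie in countably many submanifolds of codimension $2$. We let $X$ consist of the latter harmonics and of $X_0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:all}}

The conditions on $m$ are necessary, and the case $n=1$ is trivial. Let $n\ge2$. Choose regular harmonics $f_0$ and $f_1$ with $N(f_0)\in\{1,2\}$, as provided by \cite{Lew77,BH16}, and $N(f_1)=M_n$. The function $N$ is locally constant on the open set of regular harmonics. By Lemma~\ref{lem:generic} and Sard's theorem, after a small translation the segment $[f_0,f_1]$ avoids $X$ and is transverse to $Y$. It then meets $Y$ in finitely many points.

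At each of these points, the critical values at two antipodal saddles pass through zero with nonzero speed. The nodal set undergoes one surgery at each saddle and changes by an isotopy elsewhere. A surgery alters the number of components by at most one, so $N$ jumps by at most $2$. As $N$ always has the parity of $n$, it takes every value of this parity between $N(f_0)$ and $M_n$. The last assertion of the theorem follows from Theorem~\ref{thm:main}. \qed

\end{document}
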